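\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\N{\mathbb{N}}
\def\B{\mathbb{B}}
\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\cont{\mathfrak{c}}
\def\cA{\mathcal{A}}
\def\rat{\mathsf{rat}}
\def\supp{\mathrm{supp}}
\def\Avg{\mathrm{Avg}}
\def\ser#1{\langle\!\langle #1\rangle\!\rangle}
\def\pf{{\sl Proof.} }
\def\eop{\hfill$\Box$\medskip}

\begin{document}

\title{{\bf Free hemiring-hemimodule pairs\\ Parts 1 and 2}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iteration hemiring-hemimodule pairs consist of an iteration hemiring, a
hemimodule and an omega operation. Droste, \'Esik and Kuich identified the
free iteration hemirings with hemirings of rational series of finite words.
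We extend their theorem to infinite words. When three identities are added,
the free pairs are given by the series that count the runs of B\"uchi
automata, and the resulting system axiomatizes the complete
$\omega$-hemirings. In the idempotent case nothing has to be added, so we
obtain a purely equational axiomatization of the $\omega$-regular languages.
In the second part we show that without the three identities the equational
theory is undecidable. We also give a complete system of Conway-like
identities for limit average weights.
\end{abstract}

\begin{center}{\bf\Large Part 1}\end{center}

\section{Introduction to Part 1}

An iteration hemiring \cite{DEK} is a semiring without unit, equipped with a
plus operation that obeys the Conway identities and the group identities of
\cite{Conway}. Building on work of Krob \cite{Krob} and of Bloom and \'Esik
\cite{BErat}, Droste, \'Esik and Kuich \cite[Theorems 6.2 and 6.5]{DEK}
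proved that $\N^\rat\ser{A^+}$ is the free iteration hemiring on $A$, and
that the regular languages of nonempty words form the free idempotent one.
To treat infinite words, they introduced iteration hemiring-hemimodule pairs
$(H,V)$, which also have an omega operation $H\to V$. They proved a Kleene
theorem for these pairs, but their two freeness theorems cover only the
component $H$.

Several axiomatizations of the $\omega$-regular languages are known. Wagner's
system \cite{Wagner} and its variants in \cite{CLS} rely on fixed point
rules, as does the recent system of Das and De \cite{DD}. The free structures
of \'Esik, Fahrenberg and Legay \cite{EFL} rely on infinite suprema and
products. All of these are idempotent. With multiplicities, Bloom and \'Esik
\cite{BErat} axiomatized the complete semirings by adding three identities to
those of iteration semirings, but their result does not involve an omega
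operation. We know of no earlier completeness theorem for the omega group
identities with respect to all $\omega$-regular languages, and of none with
multiplicities.

In this part we extend both freeness theorems of \cite{DEK} to pairs. We
define counting pairs as the iteration pairs that satisfy three further
identities. Our main result, Theorem~\ref{thm-free}, states that the free
counting pair on $A$ consists of $\N^\rat\ser{A^+}$ and the rational series
of $\omega$-words with cardinal coefficients. Hence the counting pairs
satisfy the same identities as the complete $\omega$-hemirings, and these
identities are decidable (Corollary~\ref{cor-complete}). In the idempotent
case the three identities are redundant, and the regular and $\omega$-regular
languages form the free idempotent iteration pair
(Corollary~\ref{cor-idem}). This yields the counterpart of Krob's theorem for
$\omega$-words (Corollary~\ref{cor-total}). The proof uses an extension
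theorem (Theorem~\ref{thm-ext}) and a form of Ramsey's theorem that follows
from the identities alone (Theorem~\ref{thm-ramsey}).

Part 2 shows that the three identities cannot simply be left out, and then
treats average weights.

\section{Iteration hemiring-hemimodule pairs}

We use the terminology of \cite{DEK}. Alphabets are finite and nonempty.
Adjoining a unit freely to a hemiring $H$ gives a semiring $\N\oplus H$,
which acts on every $H$-hemimodule. We write $x^*$ for $1+x^+$. A
\emph{Conway hemiring} satisfies
$$(x+y)^+=(x^*y)^+x^*+x^+,\qquad (xy)^+x=x(yx)^+,\qquad xx^*=x^*x=x^+.$$
A \emph{Conway pair} $(H,V)$ consists of a Conway hemiring $H$, an
$H$-hemimodule $V$ and an operation $^\omega:H\to V$ satisfying the
\emph{sum}, \emph{product} and \emph{fixed point} identities
$$(x+y)^\omega=(x^*y)^\omega+(x^*y)^*x^\omega,\qquad
(xy)^\omega=x(yx)^\omega,\qquad xx^\omega=x^\omega .$$
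The product identity remains valid when one of $x,y$ is taken from
$\N\oplus H$ \cite[Corollary 9.4]{DEK}. In particular,
\begin{equation}\label{eq-slide}
(x^*y)^\omega=x^*(yx^*)^\omega\quad\text{and}\quad
(2x)^\omega=x(2x)^\omega .
\end{equation}
The matrix pairs $(H^{n\times n},V^n)$ are again Conway pairs
\cite[Section 11]{DEK}. For
$M=\left(\begin{smallmatrix}X&Y\\U&Z\end{smallmatrix}\right)$, the upper
block of $M^\omega$ is
\begin{equation}\label{eq-matrix}
(X+YZ^*U)^\omega+(X+YZ^*U)^*YZ^\omega ,
\end{equation}
and the lower block is symmetric. The matrix operations are independent of
the splitting and compatible with permutations of the indices.

For a finite group $G$, a \emph{$G$-matrix} is a matrix
$M_G=(x_{g^{-1}h})_{g,h\in G}$. Its \emph{row sum} is $\sum_g x_g$. The
$G$-matrices are the matrices invariant under simultaneous left translation
of rows and columns, so they are closed under sum, product and plus. A Conway
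hemiring is an \emph{iteration hemiring} if $M^+$ has row sum $x^+$ whenever
$M$ is a $G$-matrix with row sum $x$. A Conway pair is an \emph{iteration
pair} if, in addition, every entry of $M^\omega$ is $x^\omega$.

Let $H_A=\N^\rat\ser{A^+}$ and $R_A=\N\oplus H_A=\N^\rat\ser{A^*}$. We
identify a regular language with its characteristic series. We will use the
following results of \cite{DEK}.

\begin{thm}[{\cite[Theorems 6.2 and 6.5]{DEK}}]\label{thm-hemi}
$H_A$ is the free iteration hemiring on $A$. The map $\supp$ takes it onto
the free idempotent iteration hemiring $\B^\rat\ser{A^+}$.
\end{thm}

All variables and generators in this paper belong to the hemiring sort. An
iteration pair with first component $H_A$ is a \emph{pair over $A$}. By
Theorem~\ref{thm-hemi}, a map from $A$ into the first component of an
iteration pair $(H,V)$ turns $(H_A,V)$ into a pair over $A$. Thus it suffices
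to verify identities in pairs over $A$. Every term of the module sort reduces
to an \emph{expression} $\sum_i r_is_i^\omega$ with $r_i\in R_A$ and
$s_i\in H_A$.

An \emph{automaton} is a triple $\cA=(\alpha,M_0,M_1)$, where
$\alpha\in\N^{1\times n}$ and $M_0,M_1$ are $n\times n$ matrices of
$\N$-linear combinations of letters. Its \emph{behavior} is
$|\cA|=\alpha(M_0^*M_1)^\omega$.

\begin{thm}[{\cite[Theorem 12.2]{DEK}}]\label{thm-kleene}
For each expression one can construct an automaton whose behavior equals the
expression in every pair over $A$.
\end{thm}

To obtain this form, apply the cited theorem in the free pair over $A$. Let
$M_1$ consist of the columns of the transition matrix that belong to repeated
states, and $M_0$ of the other columns. By (\ref{eq-matrix}), the behavior
defined in \cite{DEK} is then $\alpha(M_0^*M_1)^\omega$.

We also need some classical facts \cite{BR,Eilenberg}. Rational series over
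$\N$ or $\Q_+$ are closed under the Hadamard product, hence under restriction
to regular languages, and their equality is decidable. If $f,g\in R_A$, $g$
is bounded and $g\le f$ coefficientwise, then $f-g\in R_A$ (the
\emph{difference theorem}). A $\Q_+$-rational series with coefficients in
$\N$ is $\N$-rational (\emph{Fliess' theorem}).

\begin{lem}\label{lem-paths}
Let $M\in H_A^{n\times n}$, viewed as a labeled graph, and let $p$ be a
state. In every pair over $A$, $(M^\omega)_p$ is a fixed finite sum of terms
$gy^\omega$ of the following form. For some state $q$ and some set $P$ of
states with $q\notin P$, the series $y$ is the sum of the labels of the
nonempty closed paths at $q$ with inner states in $P$, and $g$ is the sum of
the labels of certain paths from $p$ to $q$. Both are obtained from $1$ and
the entries of $M$ by rational operations. One of the terms is
$(M_{pp}+z)^\omega$ with $z\in H_A$.
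\end{lem}

\pf Put $p$ first, apply (\ref{eq-matrix}) with $X=M_{pp}$, and use induction
for $Z^\omega$. \eop

For a cyclic group of order $m$, this lemma and the group identity give the
\emph{power identity} $(x^m)^\omega=x^\omega$.

\section{Extending an iteration pair with a hemiring}

\begin{prop}\label{prop-matrix}
If $(H,V)$ is an iteration pair, then so is $(H^{n\times n},V^n)$. If $H$ is
an iteration hemiring, then so is $H^{n\times n}$.
\end{prop}

\pf Let $H[G]$ be the hemiring of $G$-matrices over $H$. Together with the
constant vectors, it is a Conway subpair of the pair of $G\times G$ matrices.
The group identities say that taking row sums is a morphism from this subpair
to $(H,V)$. Morphisms commute with the matrix formulas. After a permutation
of the indices, a $G$-matrix $M$ with entries $X_g\in H^{n\times n}$ becomes
an $n\times n$ matrix over $H[G]$, whose image is $X=\sum_gX_g$. Hence $M^+$
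has row sum $X^+$ and each entry of $M^\omega$ is $X^\omega$. For the second
statement take $V=\{0\}$. \eop

The next result is a variant of the extension theorems of \cite{BE} and
\cite[Theorems 10.1 and 11.4]{DEK}, and its proof uses ideas from theirs. We
need the variant because our $H_0$ is not contained in a Conway semiring
acting on $I$.

\begin{thm}\label{thm-ext}
Suppose that an iteration hemiring $H$ is the direct sum of an ideal $I$ and
a subhemiring $H_0$ closed under plus. Let $V$ be an $H$-hemimodule. Suppose
that $(I,V)$ is an iteration pair with $(xa)^\omega=x(ax)^\omega$ for all
$x\in H_0$ and $a\in I$. Then the definition
\begin{equation}\label{eq-ext}
(x+a)^\omega=(x^*a)^\omega\qquad(x\in H_0,\ a\in I)
\end{equation}
makes $(H,V)$ an iteration pair. Moreover, (\ref{eq-ext}) also holds for
square matrices over $H_0$ and $I$.
\end{thm}

\pf The new operation extends the old one and vanishes on $H_0$. We use
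identities of rational series freely, as Theorem~\ref{thm-hemi} allows. The
fixed point identity holds because
$$(x+a)(x^*a)^\omega=(x^+a+a)(x^*a)^\omega=(x^*a)^\omega .$$

{\em Claim: $(ah)^\omega=a(ha)^\omega$ and $(ha)^\omega=h(ah)^\omega$ for all
$a\in I$ and $h\in\N\oplus H$.}
The two equations are equivalent by the fixed point identity. They hold for
$h=1$, for $h\in H_0$ and for $h\in I$. Suppose that they hold for $h$ and
$k$ and all $a$. Put $a'=(ah)^*a=a(ha)^*$. By (\ref{eq-slide}) in $(I,V)$,
$$(a'k)^\omega=a(ha)^*(ka(ha)^*)^\omega=a((ha)^*ka)^\omega .$$
Therefore
\begin{align*}
(ah+ak)^\omega&=(a'k)^\omega+(a'k)^*a(ha)^\omega\\
&=a((ha)^*ka)^\omega+a((ha)^*ka)^*(ha)^\omega\ =\ a(ha+ka)^\omega ,
\end{align*}
so they hold for $h+k$.

Below let $h=x+a$ and $k=y+b$, with $x,y\in H_0$ and $a,b\in I$.

{\em Claim: the sum identity holds.}
Put $p=x^*a$, $q=x^*b$, $r=x^*y$ and $t=(p+r)^*q$. Then $r\in H_0$,
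$p,q,t\in I$ and $h^*k=p^*(r+q)=r+(p^+r+p^*q)$. We use the sum identity in
$I$ and the identity $(r^*p^+r)^*r^*p^*=(p+r)^*$, which expresses cutting a
word after each factor $pr$. They give
\begin{align*}
(h+k)^\omega&=(r^*p+r^*q)^\omega=t^\omega+t^*(r^*p)^\omega,\\
(h^*k)^\omega&=(r^*p^+r+r^*p^*q)^\omega=t^\omega+t^*(r^*p^+r)^\omega,\\
(h^*k)^*h^\omega&=(p^*r+p^*q)^*p^\omega=t^*(p^*r)^*p^\omega .
\end{align*}
It remains to show $(r^*p)^\omega=(r^*p^+r)^\omega+(p^*r)^*p^\omega$. We have
$$(r^*p)^\omega=(p+r^+p)^\omega=(p^*r^+p)^\omega+(p^*r^+p)^*p^\omega .$$
Since $(p^*r^+p)^*=1+(p^*r)^+p$, the last summand is $(p^*r)^*p^\omega$. By
the first claim,
$$(p^*r^+p)^\omega=p^*(r^+p^+)^\omega=(r^+p^+)^\omega+(p^+r^+)^\omega
=r^*(p^+r^+)^\omega=(r^*p^+r)^\omega .$$

{\em Claim: the product identity holds.}
First,
$$(yh)^\omega=(y(xy)^*a)^\omega=y((xy)^*ay)^\omega=y(hy)^\omega ,$$
so that $(hy)^\omega=h(yh)^\omega$. With $c=(yh)^*b\in I$ we obtain
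$$(hk)^\omega=(hc)^\omega+(hc)^*(hy)^\omega
=h\big((ch)^\omega+(ch)^*(yh)^\omega\big)=h(kh)^\omega .$$

Thus $(H,V)$ is a Conway pair. Let $X$ and $Y$ be square matrices over $H_0$
and $I$, respectively. Then $X^\omega=0$ by (\ref{eq-matrix}), so
$(X+Y)^\omega=(X^*Y)^\omega$. If $X$ and $Y$ are $G$-matrices with row sums
$x$ and $a$, then $X^*Y$ is a $G$-matrix over $I$ with row sum $x^*a$. Hence
each entry of $(X+Y)^\omega$ is $(x^*a)^\omega=(x+a)^\omega$. \eop

Given a hemiring $H$, let $H^\flat=H\times H$, with pointwise sum and the
product
\begin{equation}\label{eq-flag}
(x_0,x_1)(y_0,y_1)=(x_0y_0,\ x_0y_1+x_1y_0+x_1y_1).
\end{equation}

\begin{cor}\label{cor-flag}
Let $(H,V)$ be an iteration pair. Then $(H^\flat,V)$ is an iteration pair in
which $(x_0,x_1)$ acts as $x_0+x_1$ and
$(x_0,x_1)^\omega=(x_0^*x_1)^\omega$. The last formula also holds for
matrices.
\end{cor}

\pf The map
$(x_0,x_1)\mapsto\left(\begin{smallmatrix}x_0&x_1\\0&x_0+x_1\end{smallmatrix}\right)$
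embeds $H^\flat$ in $H^{2\times2}$. The image is closed under plus, since
$x_0^++x_0^*x_1(x_0+x_1)^*=(x_0+x_1)^+$. So $H^\flat$ is an iteration
hemiring. Apply Theorem~\ref{thm-ext} with $H_0=H\times\{0\}$ and
$I=\{0\}\times H$. \eop

\section{A Ramsey identity}

Since B\"uchi \cite{Buchi}, Ramsey's theorem has been used to cut an
$\omega$-word into factors of one idempotent type. Deterministic and
unambiguous versions appear in \cite{Colcombet,GK}. We show that such a
factorization can be derived from the identities of iteration pairs. The case
distinction goes back to the Krohn--Rhodes theorem \cite{KR}. As usual, $T^1$
is the semigroup $T$ with a unit adjoined.

\begin{lem}\label{lem-group}
Let $\Gamma$ generate a finite semigroup $T$, and suppose that $T^1c=T$ for
all $c\in\Gamma$. Then there are a finite group $G$ and a map
$\psi:\Gamma\to G$ such that $ef=e$ for all $e,f$ in
$$E=\{c_1\cdots c_k: k\ge1,\ c_i\in\Gamma,\ \psi(c_1)\cdots\psi(c_k)=1\}.$$
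\end{lem}

\pf If $\Gamma=\{c\}$, choose $m\ge1$ with $c^m$ idempotent, and map $c$ to a
generator of the cyclic group of order $m$. Otherwise, given $c\in\Gamma$,
choose $d\ne c$ in $\Gamma$. Then $c\in Td$ and $d\in T^1c$, so $c\in Tc$ and
$Tc=T$. Let $\psi(c)$ be the permutation $t\mapsto tc$ of $T$. \eop

Fix a morphism $\varphi$ from $A^+$ to a finite semigroup. For $s\in H_A$,
let $\Gamma(s)=\varphi(\supp\,s)$, and let $s_c$ be the restriction of $s$ to
$\varphi^{-1}(c)$. Call $s$ \emph{homogeneous} if $\Gamma(s)$ consists of a
single idempotent.

\begin{thm}\label{thm-ramsey}
For each $s\in H_A$ one can construct finitely many $r_j\in R_A$ and
homogeneous $s_j\in H_A$ such that $s^\omega=\sum_jr_js_j^\omega$ in every
pair over $A$.
\end{thm}

\pf Let $\Gamma=\Gamma(s)$ generate the semigroup $T$. We use lexicographic
induction on $(|T|,|\Gamma|)$. The case $s=0$ is trivial.

{\em Case 1.} $T^1c\ne T$ for some $c\in\Gamma$. Write $s=x+s_c$, where
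$c\notin\Gamma(x)$. Then
$$s^\omega=(x^*s_c)^\omega+(x^*s_c)^*x^\omega .$$
The induction hypothesis applies to $x$. It also applies to $x^*s_c$, because
$\Gamma(x^*s_c)$ lies in the proper subsemigroup $T^1c$.

{\em Case 2.} $T^1c=T$ for all $c\in\Gamma$. Take $G$, $\psi$ and $E$ from
Lemma~\ref{lem-group}, and put $x_g=\sum_{\psi(c)=g}s_c$. By the group
identity, $s^\omega$ is an entry of $M_G^\omega$. By Lemma~\ref{lem-paths},
it is a sum of terms $ry^\omega$ in which $y$ is a sum over closed paths.
Thus $\Gamma(y)\subseteq E$.

We decompose $y^\omega$ by a second induction, on $|\Gamma(y)|$. Choose
$e\in\Gamma(y)$ and write $y=x+y_e$ with $e\notin\Gamma(x)$. By
(\ref{eq-slide}),
$$y^\omega=x^*(y_ex^*)^\omega+(x^*y_e)^*x^\omega .$$
The series $y_ex^*$ is homogeneous since $ef=e$ for all $f\in E$, and
$\Gamma(x)$ is smaller than $\Gamma(y)$. \eop

\section{Counting pairs}

We write $x^\infty$ for $x^+x^\omega$.

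\begin{deff}
A {\rm counting pair} is an iteration pair satisfying
\begin{align}
x^+x^\infty&=x^\infty,\tag{C1}\\
(2x)^+yz^\infty&=x^+yz^\infty,\tag{C2}\\
((2x)^*4y)^\omega&=(x^*2y)^\omega.\tag{C3}
\end{align}
\end{deff}

A \emph{complete $\omega$-hemiring} \cite[Definition 13.6]{DEK} is a hemiring
$H$ with arbitrary sums and with products of $\omega$-sequences, subject to
the infinite associative and distributive laws. With $x^+=\sum_{n\ge1}x^n$
and $x^\omega=xx\cdots$, the pair $(H,H)$ is an iteration pair
\cite[Section 13]{DEK}; see also \cite{EK}. Let $\cont=2^{\aleph_0}$.

\begin{prop}\label{prop-sound}
Every complete $\omega$-hemiring is a counting pair.
\end{prop}

\pf Write $\kappa v$ for the sum of $\kappa$ copies of $v$. Then
$x^\infty=\aleph_0x^\omega$. Both sides of (C1) equal $\aleph_0x^\omega$, and
both sides of (C2) equal $\sum_{n\ge1}\aleph_0x^nyz^\omega$. By
distributivity, both sides of (C3) equal the sum of the elements
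$\cont\prod_i(x^{n_i}y)$ over all sequences $(n_i)$ in $\N$. \eop

Let $\K$ be the set of cardinals at most $\cont$, with sums truncated at
$\cont$. Consider all $\K$-valued functions on the words over $A$ whose
length is a nonzero countable ordinal. With pointwise sums, and with products
induced by concatenation, they form a complete $\omega$-hemiring. The subpair
generated by $A$ is the counting pair
$$F_A=(\N^\rat\ser{A^+},\ \K^\rat\ser{A^\omega}).$$
Its second component consists of the finite sums of series $rs^\omega$, where
for $w\in A^\omega$,
$$(rs^\omega,w)=\sum_{w=u_0u_1u_2\cdots}(r,u_0)\prod_{i\ge1}(s,u_i).$$

For the rest of this section, fix a counting pair $(H_A,V)$ over $A$. Let
$V_\infty$ be the set of finite sums of elements $gx^\infty$ with $g\in R_A$
and $x\in H_A$. Write $u\preceq v$ if $v=u+t$ for some $t\in V$, and
$u\sqsubseteq v$ if $u+v=v$. Both relations are transitive and are preserved
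by the action. The relation $\sqsubseteq$ is antisymmetric, and
$u,u'\sqsubseteq v$ implies $u+u'\sqsubseteq v$. If $u$ is idempotent and
$u\preceq v$, then $u\sqsubseteq v$. The sum identity gives
$x^\omega\preceq(x+y)^\omega$.

\begin{lem}\label{lem-basic}
Every element of $V_\infty$ is idempotent. Moreover, for $x\in H_A$ and
$m\ge1$,
$$xx^\infty=x^*x^\infty=(x^m)^\infty=x^\infty,\qquad
x^\omega\sqsubseteq x^\infty\sqsubseteq(2x)^\omega=(2x)^\infty .$$
\end{lem}

\pf Since $xx^+=x^+x$, we have $xx^\infty=x^\infty$. By (C1),
$$x^\infty=(x+x^+x)x^\infty=x^\infty+x^\infty .$$
This gives idempotence and $x^*x^\infty=x^\infty$. From
$x^+=(x^m)^*(x+\cdots+x^m)$ and the power identity we get
$x^\infty=m(x^m)^\infty=(x^m)^\infty$.

From $x^+=x+x^+x$ we get $x^\omega\sqsubseteq x^\infty$. Next,
$x^\infty\preceq(x^+)^*x^\omega\preceq(x+x)^\omega$, so that
$x^\infty\sqsubseteq(2x)^\omega$. Apply these two relations to $2x$, and use
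the instance $(4x)^\omega=(2x)^\omega$ of (C3). We obtain
$(2x)^\omega\sqsubseteq(2x)^\infty\sqsubseteq(2x)^\omega$. \eop

\begin{lem}\label{lem-support}
Let $f,g\in R_A$ have the same support. Then $fv=gv$ for all
$v\in V_\infty$. If $f,g\in H_A$, then also $(2f)^\omega=(2g)^\omega$.
\end{lem}

\pf By idempotence it suffices to consider $f,g\in H_A$. By
Theorem~\ref{thm-hemi}, the kernel of $\supp$ is the congruence generated by
the pairs $(x,2x)$. So we may assume that $f=C[x]$ and $g=C[2x]$, where
$C[z]$ is obtained from $z$ by repeatedly adding a constant, multiplying by a
constant on one side, and applying plus. Every such context has the form
$$C[z]=c_0+c_1(zc_2)^*zc_3,\qquad c_0\in H_A,\quad c_1,c_2,c_3\in R_A .$$
Indeed, only the closure under plus needs checking, and
$$C[z]^+=c_0^++c_0^*c_1\big(z(c_2+c_3c_0^*c_1)\big)^*zc_3c_0^* .$$

Let $v\in V_\infty$ and $v'=xc_3v$. Then $v'$ is a sum of elements
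$yz^\infty$ with $y\in H_A$. Idempotence and (C2) give
$(2xc_2)^*2v'=(xc_2)^*v'$. Thus $C[2x]v=C[x]v$, which proves the first
statement.

For the second, put $d=(2c_0)^*c_1$ and $k[z]=d(zc_2)^*2zc_3$. Then
$$(2C[z])^\omega=k[z]^\omega+k[z]^*(2c_0)^\omega .$$
Since $(2c_0)^\omega\in V_\infty$, the first statement shows that the last
summand is the same for $z=x$ and $z=2x$. The summand
$k[z]^\omega=d((zc_2)^*2zc_3d)^\omega$ is the same for both by (C3). \eop

\begin{lem}\label{lem-absorb}
Let $g,r\in R_A$ and $y,s\in H_A$, with $\supp\,g\subseteq\supp(rs^*)$ and
$\supp\,y\subseteq\supp(s^+)$. Then $gs^\omega\sqsubseteq rs^\infty$ and
$gy^\omega\sqsubseteq r(2s)^\omega$.
\end{lem}

\pf By the two preceding lemmas,
$$gs^\omega\sqsubseteq gs^\infty\sqsubseteq(g+rs^*)s^\infty=rs^*s^\infty
=rs^\infty .$$
Since $y+s^+$ and $(2s)^*s$ have the same support,
$$y^\omega\sqsubseteq(2y)^\omega\preceq(2y+2s^+)^\omega=((2s)^+)^\omega
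\preceq(4s)^\omega=(2s)^\omega .$$
As $(2y)^\omega$ is idempotent,
$y^\omega\sqsubseteq(2s)^\omega=(2s)^\infty$. The first display, with $2s$ in
place of $s$, gives $g(2s)^\infty\sqsubseteq r(2s)^\infty$. \eop

\section{Free counting pairs}

Let $\cA=(\alpha,M_0,M_1)$ be an automaton of dimension $n$. Call the
transitions of $M_1$ \emph{marked}. For a word $w$, let $\mu_0(w)_{pq}$ count
the paths from $p$ to $q$ labeled $w$ that have no marked transition. Let
$\mu_1(w)_{pq}$ count those that have at least one, and put
$\bar\mu=\mu_0+\mu_1$. The \emph{type} of $w$ is the pair
$(\mu_0(w),\mu_1(w))$, with all entries larger than $2$ replaced by $2$.
Types multiply by (\ref{eq-flag}), with arithmetic truncated at $2$, and form
a finite semigroup.

Let $\varphi$ be a morphism from $A^+$ to a finite semigroup such that
$\varphi(w)$ determines the type of $w$. By Theorem~\ref{thm-ramsey},
\begin{equation}\label{eq-blocks}
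\Big(\sum_{a\in A}a\Big)^\omega=\sum_jr_js_j^\omega
\end{equation}
in every pair over $A$, where the $s_j$ are homogeneous. After splitting the
$r_j$ and dropping zero terms, we may assume that each $\supp\,r_j$ is either
$\{\epsilon\}$ or a nonempty set on which $\varphi$ is constant.

Evaluate (\ref{eq-blocks}) in $F_A$. The left side has all coefficients $1$.
So the $r_j$ and $s_j$ are languages, and every $\omega$-word has
\emph{exactly one} factorization $u_0u_1\cdots$, for exactly one $j$, with
$u_0\in r_j$ and $u_1,u_2,\ldots\in s_j$. In particular, the nonempty sets
$L_j=\supp(r_js_j^\omega)$ partition $A^\omega$. By appending a word
$t^\omega$ with $t\in s_j$, we see that $r_js_j^*$ has all coefficients at
most $1$.

Next let $(H_A,V)$ be any pair over $A$. By Corollary~\ref{cor-flag} and
Proposition~\ref{prop-matrix}, $((H_A^\flat)^{n\times n},V^n)$ is an
iteration pair. Evaluate (\ref{eq-blocks}) there, interpreting each letter
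$a$ as $(\mu_0(a)a,\mu_1(a)a)$. A series $f\in H_A$ is then interpreted as
$$\Big(\sum_w(f,w)\mu_0(w)w,\ \sum_w(f,w)\mu_1(w)w\Big).$$
Indeed, this map preserves sum and product. It preserves plus as well,
because $f^+$ is the unique solution of $z=fz+f$ among proper series, and
likewise for matrices of such series. Multiplying by $\alpha$, we get
$|\cA|=\sum_jW_j$, where
$$W_j=\rho(X_0^*X_1)^\omega,\qquad
\rho=\sum_{u\in r_j}\alpha\bar\mu(u)u,\qquad
X_i=\sum_{w\in s_j}\mu_i(w)w .$$

\begin{prop}\label{prop-block}
Fix $j$, and write $r=r_j$, $s=s_j$ and $W=W_j$. One of the following holds
simultaneously in all counting pairs over $A$.
\begin{enumerate}
\item[(a)] $W=r(2s)^\omega$.
\item[(b)] $W=rs^\infty$.
\item[(c)] For every sufficiently large $k$, $W=gs^\omega$ for a series
$g\in R_A$ whose support is empty or equal to $rs^k$.
\end{enumerate}
The alternative, and the series $g$ in (c), can be computed from $\cA$, $r$
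and $s$.
\end{prop}

\pf Let $e=(e_0,e_1)$ be the common type of the words of $s$. It is
idempotent. Put $\bar e=e_0+e_1$ and $N=X_0^*X_1$. Write $p\to q$ when
$\bar e_{pq}\ne0$; this relation is transitive. An entry of $X_i$ is $0$ when
the corresponding entry of $e_i$ is $0$, and is $s$ when that entry is $1$.
When that entry is $2$, it has support $s$ and is at least $2s$. Each
$\rho_p$ is $0$ or has support $r$.

Call $q$ \emph{accepting} if $(e_1)_{qq}\ne0$ and $p\to q$ for some $p$ with
$\rho_p\ne0$. Expand $W=\rho N^\omega$ by Lemma~\ref{lem-paths}, and drop the
terms with a zero factor. Then $W$ is a sum of terms $gy^\omega$ with
$\supp\,y\subseteq\supp(s^+)$ and
\begin{equation}\label{eq-K}
\supp\,g=\bigcup_{i\in K}rs^i
\end{equation}
for some ultimately periodic $K\subseteq\N$. The state $q$ that belongs to
such a term is accepting. To see this, note that a closed path of $N$ at $q$
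gives a closed path of $e$ at $q$ with a marked edge, and that all powers of
$e$ equal $e$.

{\em Case 1.} $(e_1)_{qq}=2$ for some accepting $q$.
Lemma~\ref{lem-absorb} gives $W\sqsubseteq r(2s)^\omega$. By the difference
theorem, $2s$ is a summand of $N_{qq}$ in $H_A$. Hence
$(2s)^\omega\preceq(N^\omega)_q$ by Lemma~\ref{lem-paths}. Choose $p\to q$
with $\rho_p\ne0$. We have $N^\omega=(X_0+X_1)N^\omega$, so the difference
theorem and (\ref{eq-slide}) give
$$r(2s)^\omega=rs(2s)^\omega\preceq\rho_p(X_0+X_1)_{pq}(N^\omega)_q\preceq W.$$
Since $r(2s)^\omega$ is idempotent, (a) follows.

{\em Case 2.} $(e_1)_{qq}=1$ for all accepting $q$.
For such a $q$, the equation $e_1=e_0e_1+e_1e_0+e_1e_1$ forces
$(e_0)_{qq}=0$. Thus $\bar e_{qq}=1$. Since $\bar e^2=\bar e$, there is no
$t\ne q$ with $q\to t\to q$. So every closed path at $q$ just repeats the
marked loop, whose label is $s$. Consequently $y=s$ in all terms. Collecting
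them, we get $W=gs^\omega$, where $g$ is again of the form (\ref{eq-K}).

Suppose that $K$ is infinite. Then it contains a progression
$\{l+mi:i\ge1\}$ with $m\geq1$. The series $rs^l(s^m)^+$ has coefficients at
most $1$, so it is a summand of $g$ by the difference theorem. Hence
$$rs^\infty=r(s^m)^\infty=rs^l(s^m)^+s^\omega\preceq W .$$
Also $W\sqsubseteq rs^\infty$ by Lemma~\ref{lem-absorb}, and (b) follows.

Suppose that $K$ is finite, and let $k$ be an upper bound for it. Let $g_i$
be the restriction of $g$ to $rs^i$. These languages are pairwise disjoint,
so $W=(\sum_{i\in K}g_is^{k-i})s^\omega$. This is (c). \eop

\begin{thm}\label{thm-free}
For each alphabet $A$, the pair
$F_A=(\N^\rat\ser{A^+},\K^\rat\ser{A^\omega})$ is the free counting pair,
freely generated by $A$.
\end{thm}

\pf We know that $F_A$ is a counting pair generated by $A$. By
Theorem~\ref{thm-hemi}, it suffices to show that two expressions which are
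equal in $F_A$ are equal in every counting pair over $A$. By
Theorem~\ref{thm-kleene}, we may replace them by automata $\cA$ and $\cA'$.
Let $\varphi$ record the types in both automata, and use the same
decomposition (\ref{eq-blocks}) for both. Then $|\cA|=\sum_jW_j$ and
$|\cA'|=\sum_jW'_j$. Apply Proposition~\ref{prop-block} to both automata,
with a common $k$.

In $F_A$, the series $W_j$ vanishes outside $L_j$. Let $w\in L_j$ have the
factorization $u_0u_1\cdots$. Since this factorization is unique, the
coefficient $(|\cA|,w)=(W_j,w)$ is
$$\cont\ \text{ in case (a)},\qquad \aleph_0\ \text{ in case (b)},\qquad
(g,u_0\cdots u_k)\in\N\ \text{ in case (c)}.$$
Every word of $r_js_j^k$ occurs as $u_0\cdots u_k$ for some $w\in L_j$. Thus
the value of $|\cA|$ in $F_A$ determines which case holds and, in case (c),
determines $g$. These data are therefore the same for $\cA$ and $\cA'$. It
follows that $W_j=W_j'$ for all $j$ in every counting pair over $A$. \eop

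The proof also recovers the known fact that the number of accepting runs on a
word is finite, $\aleph_0$ or $\cont$; compare \cite{LP}.

\begin{cor}\label{cor-complete}
An identity holds in all complete $\omega$-hemirings iff it holds in all
counting pairs. It is decidable whether this is the case.
\end{cor}

\pf The first statement follows from Proposition~\ref{prop-sound} and
Theorem~\ref{thm-free}, since $F_A$ embeds in a complete $\omega$-hemiring.
The proof of the theorem reduces the second to finitely many equality tests
in $R_A$. \eop

Let $\N_\infty$ be obtained from $\K$ by identifying all infinite cardinals.

\begin{cor}
The pair $(\N^\rat\ser{A^+},\N_\infty^\rat\ser{A^\omega})$ is free on $A$
among the counting pairs that satisfy $(2x)^\omega=x^\infty$.
\end{cor}

\pf This pair is a quotient of $F_A$ and satisfies the identity. The identity
makes cases (a) and (b) coincide, so the proof of Theorem~\ref{thm-free}
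applies. \eop

\begin{cor}\label{cor-idem}
The regular subsets of $A^+$ and the $\omega$-regular subsets of $A^\omega$
form the free idempotent iteration pair on $A$.
\end{cor}

\pf The pair of languages is the quotient of $F_A$ by $\supp$. Let $(H,V)$ be
an idempotent iteration pair. Then (C2) and (C3) are trivial. As in
Lemma~\ref{lem-basic}, the Conway identities give
$x^\omega\sqsubseteq x^\infty\preceq(2x)^\omega=x^\omega$. Hence
$x^\infty=x^\omega$, and (C1) holds.

Now consider Proposition~\ref{prop-block}. In cases (a) and (b) we have
$W_j=r_js_j^\omega$. The same holds in case (c) when $g\ne0$, by
Lemma~\ref{lem-support}. So $|\cA|$ is the sum of the $r_js_j^\omega$ over
those $j$ for which $L_j$ is contained in the language of $\cA$. Using a
common $\varphi$, we conclude that automata with the same language have the
same behavior. The first component is covered by Theorem~\ref{thm-hemi}. \eop

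\begin{cor}\label{cor-total}
The regular subsets of $A^*$ and the $\omega$-regular subsets of $A^\omega$
form the free iteration semiring-semimodule pair on $A$ satisfying $1^*=1$
and $1^\omega=0$.
\end{cor}

\pf The pair of languages satisfies these identities \cite{BE}. Any pair that
satisfies them is idempotent. Krob's theorem \cite{Krob} provides the
morphism on the first component, and Corollary~\ref{cor-idem} provides it on
the second. The omega powers of languages that contain $\epsilon$ are
preserved too, because
$(1+x)^\omega=(1^*x)^\omega+(1^*x)^*1^\omega=x^\omega$. \eop

\begin{center}{\bf\Large Part 2}\end{center}

\section{Introduction to Part 2}

The most direct analogue of Theorem~\ref{thm-hemi} would say that the free
iteration pair itself is a pair of rational series, with no additional
identities. We show that no description with decidable equality exists:
although the identities of iteration hemirings are decidable, those of
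iteration pairs are not (Theorem~\ref{thm-undec}). The argument is related to
the big-O problem for weighted automata, whose undecidability is due to
Chistikov, Kiefer, Murawski and Purser \cite{CKMP}. We need a different
reduction, in which domination is witnessed by a rational difference.

We then turn to the limit average weights of \cite{CDH}. Droste and Meinecke
\cite{DM} proved a Kleene theorem in this setting. However, the product omega
identity fails there \cite[Example 13.10]{DEK}, and \cite{DEK} ends by asking
for suitable Conway axioms that cover it. We give such axioms, prove that
they are complete (Theorem~\ref{thm-avg}), and derive a Kleene theorem from
them (Corollary~\ref{cor-avg}).

\section{The identities of iteration pairs}

For $m,m'\in\N\ser{A^*}$, write $m\approx m'$ if $m\le Cm'$ and $m'\le Cm$
coefficientwise for some constant $C$. The classes $[m]$ form an idempotent
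left $\N\ser{A^*}$-semimodule $\mathcal W$. Equip
$H=\N\ser{A^+}\times\mathcal W\times\B$ with pointwise sum and with
$$(x,m,\beta)(y,n,\gamma)=(xy,\ xn+\gamma m,\ \beta\gamma),\qquad
(x,m,\beta)^+=(x^+,x^*m,\beta).$$
Let $I$ be the ideal of all triples $(0,m,\beta)$, and define
$(x,m,\beta)^\omega=\beta\,(0,x^*m,1)$.

\begin{prop}\label{prop-model}
$(H,I)$ is an iteration pair.
\end{prop}

\pf Take new letters $b$ and $c$. Consider the matrices
$\left(\begin{smallmatrix}x&m\\0&y\end{smallmatrix}\right)$ with
$x\in\N\ser{A^+}$ and $y\in\N\ser{b^+}$, where $m$ is a finite sum
$\sum_im_icy_i$ with $m_i\in\N\ser{A^*}$ and $0\ne y_i\in\N\ser{b^*}$. They
are closed under sum, product and plus, since the corner of the plus is
$x^*my^*$. Matrices of proper series form an iteration hemiring
\cite[Theorem 5.2]{DEK}, hence so do these.

Map such a matrix to $(x,[\sum_im_i],\beta)$, where $\beta=1$ iff $y\ne0$.
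This is well defined, since for all large $k$ the series
$u\mapsto\sum_{j\le k}(m,ucb^j)$ belongs to $[\sum_im_i]$. The map is onto
$H$ and preserves the operations. Thus $H$ is an iteration hemiring.

Let $a,a'\in I$ have last components $\beta,\beta'$. Then $aa'=\beta'a$,
$a^+=a$ and $a^\omega=\beta a$, so the fixed point identity holds in $(I,I)$.
Both sides of the product identity equal $\beta\beta'a$. Also
$(a^*a')^\omega=\beta'(a+a')$ and $(a^*a')^*a^\omega=\beta(a+a')$, which
gives the sum identity.

Let $M$ be a $G$-matrix over $I$ with row sum $a$. Projection to the last
component is a morphism to the iteration pair $(\B,\B)$. Hence every entry of
$M^\omega$ has last component $\beta$. From $M^\omega=MM^\omega$ it follows
that every entry is $\beta a=a^\omega$. So $(I,I)$ is an iteration pair.

Finally, for $x=(x,0,0)$ and $a\in I$ we have $(xa)^\omega=0$ and $ax=0$.
Now apply Theorem~\ref{thm-ext}. \eop

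In this pair, identify $f\in H_A$ with $(f,0,0)$, and put $b=(0,[1],1)$. Then
\begin{equation}\label{eq-eval}
f(2b)^\omega=(0,[f],0).
\end{equation}

\begin{remark}
None of (C1), (C2), (C3) holds in all iteration pairs. Let $a\in A$. For
$x=a+b$, the two sides of (C1) have quadratic and linear growth,
respectively. For $x=a$ and $y=z=b$, the left sides of (C2) and (C3) grow
exponentially, while the right sides are bounded. We have not determined
whether one of the three identities follows from the other two.
\end{remark}

An instance of the \emph{infinite Post correspondence problem} consists of
two nonerasing morphisms $h_1,h_2:\Delta^*\to\{1,\ldots,m\}^*$. A solution is
a word $\xi\in\Delta^\omega$ with $h_1(\xi)=h_2(\xi)$. The existence of a
solution is undecidable \cite{Ruohonen}, and in fact $\Pi^0_1$-complete
\cite{Finkel}.

\begin{lem}\label{lem-pcp}
From an instance one can compute $f,g\in H_A$, where $A=\Delta\cup\{\#\}$,
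with the following properties. If there is no solution, then $Cg-f\in H_A$
for some integer $C\ge1$. If there is a solution, then $f\le Cg$ fails for
every $C$.
\end{lem}

\pf We use the familiar encoding of words by numbers \cite{Paz}. Let $B=m+2$,
and let $\gamma_i(w)\in[0,1]$ be the number whose base $B$ digits after the
point are $h_i(w)$. Then
\begin{align*}
\gamma_i(aw)&=\gamma_i(a)+B^{-|h_i(a)|}\gamma_i(w),\\
1-\gamma_i(aw)&=\big(1-\gamma_i(a)-B^{-|h_i(a)|}\big)
+B^{-|h_i(a)|}(1-\gamma_i(w)).
\end{align*}
All constants here are nonnegative, so the series $w\mapsto\gamma_i(w)$ and
$w\mapsto1-\gamma_i(w)$ are $\Q_+$-rational. Put $d=\gamma_1-\gamma_2$. Then
$w\mapsto1-d(w)^2$ is $\Q_+$-rational, being the Hadamard product of
$\gamma_1+(1-\gamma_2)$ and $(1-\gamma_1)+\gamma_2$.

The function $d$ extends continuously to $\Delta^\omega$. The digits $0$ and
$B-1$ do not occur, so for finite or infinite $w$ we have $d(w)=0$ iff
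$h_1(w)=h_2(w)$. Define
$$T=\sum_{w\in\Delta^+}w\#,\qquad D=\sum_{w\in\Delta^+}d(w)^2\,w\#,\qquad
P=T-D,$$
and let $f_0=P^*T^+$ and $g_0=T^+$. These two series are proper and
$\Q_+$-rational. By clearing denominators, compute an integer $\lambda\geq1$
such that the series $f$ and $g$ with $(f,u)=\lambda^{|u|}(f_0,u)$ and
$(g,u)=\lambda^{|u|}(g_0,u)$ are in $H_A$.

{\em Case 1.} There is a solution $\xi$. At the word $(w\#)^k$, the ratio of
$f$ to $g$ is $\sum_{i<k}(1-d(w)^2)^i$. This tends to $k$ as $w$ runs through
the prefixes of $\xi$. So the ratio is unbounded.

{\em Case 2.} There is no solution. By compactness, $|d|\ge c$ on
$\Delta^\omega$ for some $c>0$. Choose $n\geq1$ with $2B^{-n}<c$. For
$u\in\Delta^n$ and $\xi\in\Delta^\omega$ we have $|d(u)-d(u\xi)|\le B^{-n}$,
and hence $|d(u)|>B^{-n}$. Suppose that $d(u)>0$; the other case is
symmetric. For $w\in\Delta^*$,
$$d(uw)=\big(d(u)-B^{-|h_2(u)|}\big)+B^{-|h_1(u)|}\gamma_1(w)
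+B^{-|h_2(u)|}(1-\gamma_2(w)).$$
This is a positive constant plus a $\Q_+$-rational series in $w$. The same is
then true of $d(uw)^2$. Moreover, $d(w)\ne0$ when $0<|w|<n$, since otherwise
$w^\omega$ would be a solution. It follows that $D'=D-T/C$ is $\Q_+$-rational
for some integer $C\ge1$.

From $T=P+D$ we get $T^+=P^++P^*DT^*$, and therefore
$$Cg_0-f_0=C(P^++P^*D'T^*).$$
Thus $Cg-f$ is $\Q_+$-rational. It has integer coefficients, so it belongs to
$H_A$ by Fliess' theorem. \eop

\begin{thm}\label{thm-undec}
The set of identities that hold in all iteration pairs is undecidable. In
fact, it is $\Sigma^0_1$-complete.
\end{thm}

\pf The set is recursively enumerable, since the axioms are. Take $f$ and $g$
from Lemma~\ref{lem-pcp}, written as terms, and a new variable $b$. Consider
the identity
\begin{equation}\label{eq-test}
(f+g)(2b)^\omega=g(2b)^\omega .
\end{equation}
In any iteration pair, $v=(2b)^\omega$ is idempotent, because
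$v=2b(2b)^\omega=2v$ by (\ref{eq-slide}). If there is no solution, then
$gv=Cgv=fv+(Cg-f)v$ by Theorem~\ref{thm-hemi}. Since $fv$ is idempotent,
(\ref{eq-test}) holds. If there is a solution, then $[f+g]\ne[g]$. By
(\ref{eq-eval}), the identity then fails in the pair of
Proposition~\ref{prop-model}. \eop

\section{Average pairs}

Let $\Avg(\Sigma)$ be the pair of all series on $\Sigma^+$ and on
$\Sigma^\omega$ whose coefficients are nonnegative reals or $-\infty$ and are
bounded from above. Its operations are those of
\cite[Example 13.8(e)]{DEK}. Sum is the pointwise maximum, zero is $-\infty$,
and
\begin{align*}
(xy,w)&=\max_{w=uu'}\frac{|u|(x,u)+|u'|(y,u')}{|w|},\qquad
x^+=\sup_{n\ge1}x^n,\\
(xv,w)&=\sup\{(v,w'):w=uw',\ (x,u)\ne-\infty\},\\
(x^\omega,w)&=\sup_{w=u_1u_2\cdots}\ \limsup_k\
\frac{\sum_{i\le k}|u_i|(x,u_i)}{\sum_{i\le k}|u_i|}.
\end{align*}
Every rational series built from finite weights is bounded, and so belongs to
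this pair.

\begin{deff}
An {\rm average pair} consists of an idempotent iteration hemiring $H$, an
idempotent $H$-hemimodule $V$, and an operation $^\omega:H\to V$ such that
\begin{align}
xx^\omega&=x^\omega,\tag{A1}\\
(x+y)^\omega&=(x^*y)^\omega+(y^*x)^\omega,\tag{A2}\\
(x+y)^\omega&=x^*(yx^*)^\omega+y^*(xy^*)^\omega,\tag{A3}\\
(x+y)^\omega&=(x^*yx^*)^\omega+(x+y)^*x^\omega,\tag{A4}\\
z^\omega&=z^*((M^+)_{11})^\omega,\tag{A5}
\end{align}
where $M$ is any $G$-matrix, $z$ is its row sum, and $G$ is any finite group.
\end{deff}

These identities hold for $\omega$-languages. So by
Corollary~\ref{cor-idem}, every idempotent iteration pair is an average pair.
In any average pair, omega is monotone and $x^*x^\omega=x^\omega$ by (A4),
and $(x^+)^\omega=x^\omega$ by (A2).

\begin{prop}\label{prop-avg}
$\Avg(\Sigma)$ is an average pair.
\end{prop}

\pf Multiplying the coefficient of each word by its length embeds the first
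component in the hemiring of proper max-plus series. The latter is an
idempotent iteration hemiring \cite[Section 6]{DEK}.

Assign series to the variables. A \emph{run} on $w\in\Sigma^\omega$ is a
factorization $w=u_1u_2\cdots$ in which each $u_i$ is labeled by a variable
whose coefficient at $u_i$ is finite. Let $m_k$ be the mean of the first $k$
of these coefficients, weighted by the lengths $|u_i|$. Let $r$ and $s$ be
regular languages over the variables, with $\epsilon\notin s$. Then
\begin{equation}\label{eq-cuts}
(rs^\omega,w)=\sup\ \limsup_i\ m_{k_i},
\end{equation}
where the supremum is over all runs on $w$ and all \emph{cuts}
$k_0<k_1<\cdots$ that divide the label sequence into a word of $r$ followed
by words of $s$. Indeed, the coefficients at finite words are finite maxima,
and a finite prefix does not affect the limit superior.

This gives (A1). It also shows that in (A2)--(A5) the right side is at most
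the left side. For the converse, fix a run and an infinite set $J$ along
which $m_k$ converges to $\limsup_km_k$. It suffices to find cuts for a term
on the right side that include infinitely many members of $J$.

For (A2), infinitely many members of $J$ directly follow the same label, and
we cut after each occurrence of that label. For (A3), we argue in the same
way with the label that comes next. For (A4), if $y$ occurs finitely often,
we cut at all large positions. Otherwise we cut once between any two
consecutive occurrences of $y$, at a member of $J$ whenever possible. For
(A5), the prefixes that end at infinitely many members of $J$ have the same
product in $G$, and we cut at these. \eop

\begin{thm}\label{thm-avg}
An identity holds in all pairs $\Avg(\Sigma)$ iff it holds in all average
pairs.
\end{thm}

\pf One direction is Proposition~\ref{prop-avg}. Let $A$ be the set of
variables. The regular languages embed in the first component of $\Avg(A)$,
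so Theorem~\ref{thm-hemi} settles the identities of the hemiring sort. By the
same theorem, we may work in average pairs with first component
$\B^\rat\ser{A^+}$.

{\em Claim: Theorem~\ref{thm-ramsey} holds in these pairs.}
We use the same notation and the same induction, with three cases.

Suppose that $T^1cT^1\ne T$ for some $c\in\Gamma$. Write $s=x+s_c$ with
$c\notin\Gamma(x)$, and apply (A4) with $y=s_c$. The induction hypothesis
applies to $x$ and to $x^*s_cx^*$.

Suppose that $T^1c\ne T$ for all $c\in\Gamma$. Repeated use of (A2) gives
$s^\omega=\sum_{c\in\Gamma}(y_cs_c)^\omega$ with $y_c\subseteq s^*$. The
induction hypothesis applies, since $\Gamma(y_cs_c)\subseteq T^1c$.

In the remaining case, all members of $\Gamma$ are $\mathcal J$-equivalent in
$T$, and $T^1c=T$ for one of them. In a finite semigroup,
$\mathcal J$-equivalent elements that are comparable in the
$\mathcal L$-order are $\mathcal L$-equivalent. Hence $T^1c=T$ for all
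$c\in\Gamma$. Lemma~\ref{lem-group} and (A5) give $s^\omega=s^*y^\omega$ with
$\Gamma(y)\subseteq E$. Writing $y=x+y_e$ as before, (A3) gives
$$y^\omega=x^*(y_ex^*)^\omega+y_e^*(xy_e^*)^\omega .$$
Here $y_ex^*$ is homogeneous and $\Gamma(xy_e^*)=\Gamma(x)$. Induction on
$|\Gamma(y)|$ completes the proof of the claim.

Now let $v$ and $v'$ be expressions with $v\le v'$ in every $\Avg(\Sigma)$.
We show that $v\le v'$ in every average pair. Choose $\varphi$ so that it
recognizes $r'(s')^*\cap A^+$ and $(s')^+$ for each term $r'(s')^\omega$ of
$v'$. By the claim, $v$ is a sum of terms $rs^\omega$ in which $s$ is
homogeneous, and $r$ is $\{\epsilon\}$ or a nonempty set on which $\varphi$
is constant. Fix such a term, and choose $u\in r$ and $t\in s$. Write
$ut^\omega=a_1a_2\cdots$. Call $k$ \emph{special} if $k=|ut^i|$ for some
$i\ge1$.

Let $\Sigma=A\cup\{0,1\}$. Interpret $a\in A$ as the series with support
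$a\{0,1\}^*$ whose coefficient at a word is the proportion of $1$'s in it.
Let $w=a_1z_1a_2z_2\cdots$, where $z_k=1^{k!}$ if $k$ is special and
$z_k=0^{k!}$ otherwise. There is exactly one run on $w$. Its means $m_k$ tend
to $1$ along the special $k$ and to $0$ along the others.

By (\ref{eq-cuts}), $(rs^\omega,w)=1$. Hence $(r'(s')^\omega,w)=1$ for some
term of $v'$, and some sequence of cuts for this term contains infinitely
many special positions. Two of them give $ut^i\in r'(s')^*$ and
$t^l\in(s')^+$ with $i,l\ge1$. Since $\varphi(t)$ is idempotent, the choice
of $\varphi$ yields $rs\subseteq r'(s')^*$ and $s\subseteq(s')^+$. So in
every average pair,
$$rs^\omega=rss^\omega\le r'(s')^*((s')^+)^\omega=r'(s')^\omega\le v' .$$
Summing over the terms gives $v\le v'$. \eop

Let $(H,V)$ be an average pair and $A\subseteq H$. Consider a B\"uchi
automaton over $A$ with Boolean initial vector $\alpha$, transition matrix
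$M$ and repeated states $1,\ldots,k$. Define its \emph{behavior} to be
$$\sum_{q\le k}(\alpha M^*)_q\,((M^+)_{qq})^\omega .$$
In idempotent iteration pairs this agrees with the definition in \cite{DEK},
by Corollary~\ref{cor-idem}. In $\Avg(\Sigma)$, take $A$ to be the weighted
letters. By (\ref{eq-cuts}), the behavior then assigns to $w$ the supremum,
over the successful runs on $w$, of the limit superior of the mean weights at
the visits to repeated states.

\begin{cor}\label{cor-avg}
In an average pair, an element of $V$ is rational over $A$ iff it is the
behavior of a B\"uchi automaton over $A$.
\end{cor}

\pf Behaviors are rational, and they are closed under sum by taking disjoint
unions. So it suffices to consider $rs^\omega$, where $r$ and $s$ are regular
languages over a finite subset of $A$ and $\epsilon\notin s$. The usual
construction gives an automaton with a single repeated state $q$ such that
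$(\alpha M^*)_q=rs^*$ and $(M^+)_{qq}=s^+$. These equalities hold in $H$ by
Theorem~\ref{thm-hemi}. The behavior is $rs^*(s^+)^\omega=rs^\omega$. \eop

\end{document}
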